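# Communication with Chaos at the Entropy Limit of a Band-Limited Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A filter in the feedback loop of a chaotic encoder narrows the transmitted spectrum, but it can destroy either the chaos or the synchronization of the decoder. This paper shows how to keep both. For any passband of width $W$ hertz, a smooth finite-dimensional encoder is constructed that is chaotic for every initial state and every in-band message up to a prescribed amplitude. Its decoder synchronizes from every initial state and does not learn the channel. The recovery error caused by the channel's response outside the passband falls exponentially with the dimension of the system. The sum of the positive Lyapunov exponents can be brought arbitrarily close to $2W\ln S$, where $S$ is the factor by which the decoder amplifies weak noise. A converse theorem shows that the value $2W\ln S$ is optimal for every $S>1$, and that the stop-band loop gain cannot fall faster than exponentially.

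## I. Introduction

Synchronized chaotic oscillators [1] can carry a message that is injected into the feedback loop of the transmitter [2]. The encoder and decoder have the form

$$\dot{\mathbf y}=\mathbf F(\mathbf y,u),\qquad u=x+m(t),\tag{1}$$

$$\dot{\mathbf y}_d=\mathbf F(\mathbf y_d,u_d),\qquad m_r=u_d-x_d .\tag{2}$$

Here $\mathbf y\in\mathbb R^n$, the scalar $x$ is a linear function of $\mathbf y$, and $m$ is the message. If $u_d=u$ and the decoder synchronizes, then $m_r-m\to0$. A real channel delivers $u_d=c\otimes u+\nu$, where $\otimes$ is convolution and $\nu$ is noise. Because the decoder is nonlinear, losing even the spectral tails of $u$ can ruin recovery.

Channel compensation [3] requires knowledge of $c$. Rulkov and Tsimring [4] proposed instead to make the chaotic signal narrow-band. Their closed-loop design preserves chaos but may lose synchronization. Their open-loop design always synchronizes but may lose chaos, which they observed for particular filters in simulations and circuits.

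Eisencraft and coworkers carried the idea to discrete time and proved that their filters preserve synchronization [5]. They identify the survival of chaos as the remaining open question, and numerically find fixed points, cycles, chaos or divergence depending on the filter [6]. Hyperbolic transmitters [7] and exactly solvable oscillators [8] give dependable chaos, but do not confine it to a prescribed band. Symbolic methods [9] relate synchronization to channel capacity, but transmit coded data in place of the analog waveform. I know of no earlier system (1), (2) for which chaos, synchronization and arbitrarily small band-limiting error are all proved.

Theorem 2 below gives such a system, and Theorem 1 shows that it produces chaos at the best possible rate. The key is a bounded nonlinearity that expands volume throughout its operating range, at almost the largest rate its Lipschitz constant allows.

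Section II defines the quantities to be compared. Section III derives the limits set by the bandwidth. Section IV describes the design, and Section V proves its properties. The nonlinear element and the filters are built in the Appendix. All results are analytical.

## II. Loop filtering for synchronization of chaos

The passband $B\subset[-\Omega,\Omega]$ is a symmetric finite union of open intervals of angular frequency, of total length $4\pi W$. Low-pass, band-pass and multiband channels are all included.

In both designs of [4], the chaotic part of the transmitted signal leaves a filter. Accordingly, let $x=k\otimes v$, where $v$ is an internal signal, possibly a vector. The transfer function $K(z)$ of $k$ is stable, rational and $O(z^{-2})$ at infinity.

Fix a trajectory of (1). Assume that $\mathbf F$ is $C^1$ with bounded derivatives along it, and that the decoder linearized about it is uniformly exponentially stable. Let $L$ be the $L^2$ gain of this linearized decoder from $\delta u$ to $\delta v$. Let $\Gamma>1$ be an upper bound for $L|K(i\omega)|$. Leakage outside the band is measured by

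$$\gamma=L\sup_{\omega\notin B}|K(i\omega)|,\qquad \ell=\frac{L}{2\pi}\int_{\omega\notin B}|K(i\omega)|\,d\omega .$$

Let $\Psi(t)$ be the transition matrix of the linearized encoder, and let $\sigma_i$ denote singular values. The strength of chaos is

$$h=\limsup_{t\to\infty}\frac1t\sum_{i=1}^n\ln^+\sigma_i(\Psi(t)).$$

This is the sum of the positive Lyapunov exponents when they exist.

On $L^2(0,t)$, let $V$ be the map $\delta u\mapsto\delta x$ of the linearized decoder with zero initial state. Then $\delta m_r=(I-V)\delta u$. Let $\Pi$ be the ideal filter with passband $B$, let $P$ be restriction to $(0,t)$, and put $\Pi_t=P\Pi P$. Thus $0\le\Pi_t\le I$ and $\operatorname{tr}\Pi_t=2Wt$. The *noise gain* $S$ is defined by

$$S^2=\limsup_{t\to\infty}\frac{\operatorname{tr}\,[\Pi_t(I-V)(I-V)^*]}{2Wt}.$$

For weak white noise at the receiver, $S^2$ is the in-band noise power in $m_r$ divided by that in $u_d$. Neither $h$ nor $S$ depends on the time origin.

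## III. Communication with chaotic signals – limits set by the bandwidth

**Theorem 1.** *Under the assumptions of Section II,*

$$h\le 2W\ln S+(1+\Gamma/2)\,\ell .\tag{3}$$

*If $\gamma<1$, then also*

$$h\le n\,\Omega\tan\frac{\pi\ln\Gamma}{2\ln(\Gamma/\gamma)} .\tag{4}$$

Inequality (3) is a band-limited relative of Bode's sensitivity integral [10] and of its time-varying and information-theoretic extensions [11]. Fredholm determinants were used for the periodic case in [12]. The proof below needs no periodicity or hyperbolicity. It uses standard properties of trace-class operators [13], with $\|\cdot\|_{\rm tr}$ the trace norm.

*Proof of (3).* An integrable frequency multiplier $Y$, compressed to $(0,t)$, is an integral of rank-one operators. Hence

$$\|PYP\|_{\rm tr}\le \frac t{2\pi}\int|Y|\,d\omega .$$

By causality $V=PKP\,\mathcal L$ with $\|\mathcal L\|\le L$. So $V$ is trace class and $\|V\|\le\Gamma$. It is also a Volterra operator with bounded kernel, so $\det(I-V)=1$ and $\operatorname{tr}V=0$. Next,

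$$(I-\Pi_t)PKP=P(I-\Pi)KP+P\Pi(I-P)KP .$$

The last term has rank at most $n$, since the output after time $t$ is determined by the state at time $t$. Therefore

$$\|(I-\Pi_t)V\|_{\rm tr}\le \ell t+n\Gamma .\tag{5}$$

For the linearized decoder, let $\Psi_d$ be the transition matrix. Let $\mathcal O$ map the initial state to the free output on $(0,t)$, and let $\mathcal R$ map the input to the final state. All three are bounded uniformly in $t$. Closing the loop, $\delta u=\delta x$, gives

$$\Psi-\Psi_d=\mathcal R(I-V)^{-1}\mathcal O .$$

Choose an orthogonal matrix $\Theta$ such that $\Theta(\Psi-\Psi_d)$ is symmetric positive semidefinite, and put $D=I-V+\mathcal O\Theta\mathcal R$. Then

$$\det D=\det\big(I_n+\Theta(\Psi-\Psi_d)\big)=\prod_i\big(1+\sigma_i(\Psi-\Psi_d)\big).$$

Consequently $\sum_i\ln^+\sigma_i(\Psi)\le\ln\det D+O(1)$.

Fix $S_1>S$ and put $Z=I-\Pi_t+S_1^{-2}\Pi_t$. Concavity of the logarithm, applied to each eigenvalue of $\Pi_t$, gives $\ln\det Z\ge-4Wt\ln S_1$. Since $\ln\det(D^*ZD)\le\operatorname{tr}(D^*ZD-I)$,

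$$2\ln\det D\le4Wt\ln S_1+\operatorname{tr}[(I-\Pi_t)(DD^*-I)]+\big\{S_1^{-2}\operatorname{tr}(\Pi_tDD^*)-2Wt\big\}.$$

Replacing $D$ by $I-V$ changes the right side by $O(1)$. After this replacement the expression in braces is negative for large $t$. By (5), the middle term is at most $(2+\Gamma)(\ell t+n\Gamma)$. Divide by $2t$, let $t\to\infty$, and then let $S_1\downarrow S$. ∎

*Proof of (4).* The function $\ln(L|K|)$ is subharmonic and bounded above in the right half-plane, so it is at most the Poisson integral of its boundary values [14]. Seen from $\lambda+i\omega$, the imaginary axis outside $[-i\Omega,i\Omega]$ has harmonic measure at least $a=(2/\pi)\arctan(\lambda/\Omega)$. Hence $L|K(\lambda+i\omega)|\le\Gamma^{1-a}\gamma^a$. This bound is less than 1 when $n\lambda$ exceeds the right side of (4).

The causal map $\mathcal L$ also has gain at most $L$ in $L^2(e^{-2\lambda t}dt)$, because this weight is an average of indicators of intervals $(0,t)$. So $V$ is a contraction in that space, and every solution of $\delta u=V\delta u+\mathcal O\,\delta\mathbf y(0)$ belongs to it. Stability of the decoder gives $\|\Psi(t)\|=O(e^{\lambda t})$, and thus $h\le n\lambda$. ∎

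## IV. Communication with chaotic signals – optimal narrow-band design

The encoder injects a fixed two-tone pilot $p(t)$ together with the message, so that $u=x+m+p$. The decoder is autonomous and needs no separate clock. It recovers $m+p$, and the two tones lie outside the message band.

**Theorem 2.** *Fix a passband $B$, a compact symmetric message band $B_0\subset B$, a message bound $\mu$, a pilot amplitude $p_0>0$, and numbers*

$$S_0>1,\qquad 0<h_0<2W\ln S_0 .$$

*There are a constant $C$, a pilot $p=p_0(\cos\Omega_1t+\cos\Omega_2t)$, and smooth systems (1), (2) of arbitrarily large dimension $n$ with the following properties. They hold for all initial states of both systems and every message with $|m|\le\mu$ and spectrum in $B_0$.*

*(i) **Chaos.** Every encoder trajectory is bounded and has $h\ge h_0$. The mean power of $x$ lies between $1$ and $16S_0^2$. Every nonempty open set of initial states has topological entropy at least $h_0$: for some $\rho>0$ and all large $t$, it emits $e^{h_0t}$ trajectories that are pairwise $\rho$-separated on $[0,t]$.*

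*(ii) **Synchronization.** If $u_d=u$, then $\mathbf y_d-\mathbf y\to0$ exponentially.*

*(iii) **Recovery.** Let $c=c_0+c_1$, where $c_0,c_1$ have finite total variation $\|\cdot\|$. Suppose the frequency response of $c_0$ is a pure delay $e^{-i\omega t_c}$ on $B$ and is arbitrary elsewhere. Then*

$$\limsup_{t\to\infty}|m_r(t)-(m+p)(t-t_c)|\le C\big(\|c_0\|e^{-n/C}+\|c_1\|+\sup|\nu|\big).\tag{6}$$

*(iv) **Noise gain and leakage.** After a transient, the assumptions of Section II hold with $S\le S_0$, $\Gamma\le C$ and $\gamma+\ell\le Ce^{-n/C}$.*

Since $\mu$ and $p_0$ are arbitrary, the message may be much weaker or much stronger than the chaos, and the pilot may be as weak as desired.

**Corollary.** *Among sequences of systems with $S\le S_0$, bounded $\Gamma$ and $\ell\to0$, the supremum of the limiting values of $h$ is exactly*

$$h_{\max}=2W\ln S_0 .$$

*For fixed $h_0>0$ and $\Gamma$, any system with $h\ge h_0$ has $\gamma\ge e^{-O(n)}$. Thus the exponential order in (iv) is optimal.*

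The first statement combines (3) with Theorem 2, and the second follows from (4).

### A. The nonlinear element

**Lemma 1.** *Let $0<\eta<1/2$ and $q=2^d$ with $d\ge1$. There is a smooth map $\Phi:\mathbb R^q\to[-1,1]^q$, with bounded derivatives of every order, such that*

$$\|D\Phi\|\le1,\qquad |\det D\Phi(\xi)|\ge\frac{(1-\eta)^{q}}{2q^{\log_2(2/\eta)}(1+\xi_1^2)},\qquad \frac q8\le|\Phi|^2\le\frac q2 .$$

The map is explicit and is given in the Appendix. It iterates the rolling of a strip into an annulus, a device that appears in Gromov's study of expanding immersions [15]. Determinant bounds on Lyapunov exponents are a known tool [16]. What matters here is that the loss beyond $(1-\eta)^q$ is only polynomial in $q$.

Choose $1<s<S_1<S_0$ and $\eta$ so that, with $s_1=s(1-2\eta)$,

$$2W(1-\eta)\ln s_1>h_0 .\tag{7}$$

Put $A=4/\sqrt W$ and $g(\xi)=sA\,\Phi(\xi/A)$. Then $\|Dg\|\le s$.

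### B. Pulses and pilot

Put $T=q/(2W(1-\eta))$. Let $\varphi$ be a real root-Nyquist pulse: its translates by multiples of $T$ are orthonormal, and its Fourier transform is smooth and supported in $|\omega|\le(1+\eta)\pi/T$. A dilated Meyer scaling function [17] will do, and then $\|\varphi\|_1=O(\sqrt q)$.

Reserve an open interval $I_0\subset(B\setminus B_0)\cap(0,\infty)$ of length less than $\pi W\eta^2$. Consider $q/2$ closed intervals of length $2\pi(1+\eta)/T$. Their total length is $2\pi W(1-\eta^2)$, so for large $q$ they fit disjointly in the rest of $B\cap(0,\infty)$. Call their centers $\omega_i$.

Let $\psi(t)$ be the column of the $q$ functions $\sqrt2\,\varphi(t)\cos\omega_it$ and $\sqrt2\,\varphi(t)\sin\omega_it$. All their translates by multiples of $T$ are orthonormal. Thus the Schwartz matrix function

$$R(t)=\int\psi(t')\psi(t'+t)^{\mathsf T}dt'$$

satisfies $R(0)=I$ and $R(lT)=0$ for integers $l\ne0$.

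Let $\xi_*=sA+\mu\|\psi_1\|_1+1=O(\sqrt q)$. By Lemma 1, $q$ can be fixed so large that

$$|\det Dg(\xi)|\ge s_1^{\,q}\qquad\text{whenever }|\xi_1|\le\xi_* .\tag{8}$$

In this region every singular value of $Dg$ is at least $s_1^q/s^{q-1}\ge2\beta$, where $\beta=(1-2\eta)^q/2$. Take $q$ also large enough that $I_0$ contains two consecutive multiples $\Omega_1,\Omega_2$ of $2\pi/T$. These are the pilot frequencies.

Call $((l-1)T,lT]$ *cell* $l$, and let $t_l$ be its center. Its *gate* is $|t-t_l|<\varepsilon$. Let $\chi\ge0$ be smooth and $T$-periodic, supported in the gates, with integral 1 over each. The curve

$$\zeta^0(t)=\tfrac{p_0}2\,(e^{i\Omega_1t},e^{i\Omega_2t})$$

is an embedded circle in $\mathbb C^2$, traversed once in time $T$. Hence there is a smooth compactly supported $X\ge0$ on $\mathbb C^2$ with $X(\zeta^0(t))=\chi(t)$.

### C. Filters and feedback loop

Let $N$ be even and $\tau=NT/2$. The ideal filters are

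$$k^0(t)=\psi(t-\tau)^{\mathsf T},\qquad f^0(t)=\psi(\tau-t),\qquad b^0_i(t)=w\,\kappa(w(t-\tau))\,e^{i\Omega_i(t-\tau)}\quad(i=1,2).$$

Here $\kappa$ is real, $\hat\kappa$ is smooth and supported in $[-1,1]$, and $\hat\kappa(0)=1$. The width $w<2\pi/T$ is small enough that $[\Omega_i-w,\Omega_i+w]\subset I_0$. Then

$$f^0\otimes k^0=R(\cdot-NT),\qquad b^0\otimes p=\zeta^0,\qquad f^0\otimes p=0,\quad b^0\otimes m=0,\quad b^0\otimes k^0=0 .\tag{9}$$

These filters are not causal. The next lemma, proved in the Appendix, supplies realizable ones.

**Lemma 2.** *Let $\phi$ be real, with $\hat\phi$ smooth and compactly supported in $B$. For large $\tau$ there is a real stable rational filter of order at most $C\tau$ whose causal impulse response $\phi_\tau$ has these properties.*

*(a) $\phi_\tau-\phi(\cdot-\tau)\to0$ in $L^1$ and $L^2$ as $\tau\to\infty$.*

*(b) $\phi_\tau$ is within $Ce^{-\tau/C}$ in $L^1$ of a function with spectrum in $B$. Outside $B$, $|\hat\phi_\tau(\omega)|\le Ce^{-\tau/C}/(1+\omega^2)$.*

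*(c) For each $\Lambda$, the integral $\int|\phi_\tau(t)|e^{\Lambda t/\tau}dt$ stays bounded as $\tau\to\infty$.*

Apply Lemma 2 to every real component of $k^0,f^0,b^0$ to obtain $k,f,b$. With $\alpha=S_1^{-2}$, the system is

$$x=k\otimes v,\qquad v=X(\zeta)\,g(\xi),\qquad \xi=f\otimes\big[(1-\alpha)u+\alpha x\big],\qquad \zeta=b\otimes u ,\tag{10}$$

where each filter may start from any state. The filter states form $\mathbf y$, so (10) has the form (1) with $n=O(\tau)$. The decoder is the same system driven by $u_d$. Since $v$ is bounded, so are all trajectories.

With ideal filters and infinitely narrow gates, the pulse amplitudes would obey $a_l=g(a_{l-N}+\text{message term})$, which expands volume whatever the message is. A long delay permits sharp filters without lowering the total expansion rate, as is familiar from delay equations [18]. The choice of $\alpha$ imitates the reflection of unstable poles in minimum-power linear control [19].

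## V. Analysis of the encoder and decoder

The remaining parameters are chosen in the order $\varepsilon$ (small), $w$ (small), $N$ (large). In this section, $C$ and the constants in $O(\cdot)$ do not depend on $\varepsilon,w,N$. Constants $C'$ may depend on $\varepsilon$ but not on $w,N$. The symbol $o(1)$ refers to $N\to\infty$, uniformly in time after a transient. The transient may depend on $N$, but is uniform over bounded sets of initial states.

Since $v$ is bounded, (9) and Lemma 2(a) give, in the encoder,

$$\zeta=\zeta^0+o(1),\qquad X(\zeta)=\chi+o(1),$$

$$\xi=R(\cdot-NT)\otimes[\chi g(\xi)]+(1-\alpha)f^0\otimes m+o(1).$$

The two main terms of $\xi$ have derivatives bounded by $C$. On a gate, the first differs by $O(\varepsilon)$ from an average of values of $g$. Therefore, on gate $l$,

$$\xi(t)=\xi(t_l)+O(\varepsilon),\qquad|\xi_1(t)|\le\xi_* .\tag{11}$$

It follows that

$$x(t)=\sum_l\psi(t-\tau-t_l)^{\mathsf T}g(\xi(t_l))+O(\varepsilon).$$

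By orthonormality, the mean power of the sum is the mean of $|g|^2/T$. By Lemma 1 this lies between $2$ and $16s^2$, which proves the power claim in (i). Now move the time origin past the transient, by a multiple of $T$.

Call $((j-1)NT,jNT]$ *block* $j$. For a vector signal $y(t)$ that vanishes before block 0, define

$$a_l=\int_{\text{cell }l}y\,dt,\qquad Q_j=\sup_{\text{block }j}\frac{|y|}{\chi+\varepsilon},\qquad U_j=\max_{i\le j}\beta^{\,j-i}Q_i=\max(Q_j,\beta U_{j-1}).$$

**Lemma 3.** *For $t$ in block $j$,*

$$|f\otimes k\otimes y|\le CU_j,\qquad|b\otimes k\otimes y|\le o(1)\,U_j .$$

*If moreover $t$ is in gate $l$, then $|f\otimes k\otimes y-a_{l-N}|\le C\varepsilon U_j$.*

*Proof.* For $t'\le t$,

$$|y(t')|\le(\chi(t')+\varepsilon)\,\beta^{-1-(t-t')/2\tau}\,U_j .$$

Let $R_N$ be $R(\cdot-NT)$ restricted to $(0,2NT)$. The kernels $f\otimes k-R_N$ and $b\otimes k$ tend to zero in $L^1$. By Lemma 2(c), they are bounded in $L^1$ with every weight $e^{\Lambda t/\tau}$. By the Cauchy–Schwarz inequality they tend to zero with every such weight. Their contributions are therefore $o(1)U_j$.

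The convolution $R_N\otimes y$ involves only blocks $j-2,j-1,j$, where $|y|\le\beta^{-2}(\chi+\varepsilon)U_j$. Rapid decay of $R$ bounds it by $CU_j$, and bounds the part coming from outside the gates by $C\varepsilon U_j$.

If $t$ is in gate $l$ and $t'$ in gate $l'$, then $R_N(t-t')$ differs from $R((l-l'-N)T)$ by at most $C\varepsilon/(1+(l-l'-N)^2)$. Summing over $l'$ gives the last claim. ∎

### A. Chaos

Put $J_l=Dg(\xi(t_l))$. By (11), the linearized encoder satisfies, for $t>0$ in cell $l$,

$$\delta v=Y\,\delta\xi+Y'\,\delta\zeta,\qquad Y=\chi J_l+O(\varepsilon)(\chi+\varepsilon),\qquad\|Y'\|\le C' .\tag{12}$$

Take $z=(z_l)\in\mathbb R^{qN}$, indexed by the cells of block 0. Start the filters at rest, feed $\delta v=\chi z_l$ into $k$ during block 0, and feed its output into $f$ and $b$. This produces a state variation $\delta\mathbf y(0)=\mathcal Jz$, linear in $z$. Continue by (12) for $t>0$. Throughout, $\delta\xi=f\otimes k\otimes\delta v$ and $\delta\zeta=b\otimes k\otimes\delta v$. Lemma 3, with $y=\delta v$, gives

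$$\delta v=\chi J_la_{l-N}+O(\varepsilon)(\chi+\varepsilon)U_j\qquad\text{in block }j\ge1 .$$

Let $\mathbf a_j\in\mathbb R^{qN}$ collect the $a_l$ of block $j$, with norm $\max_l|a_l|$. Let $\mathbf J_j$ be the block-diagonal matrix of the corresponding $J_l$. Then

$$Q_j\le s|\mathbf a_{j-1}|+C\varepsilon U_j,\qquad|\mathbf a_j-\mathbf J_j\mathbf a_{j-1}|\le C\varepsilon U_j .\tag{13}$$

For small $\varepsilon$ and all $j\ge1$, I claim that

$$U_j\le2s|\mathbf a_{j-1}|,\qquad|\mathbf a_j|\ge\beta|\mathbf a_{j-1}| .\tag{14}$$

The first inequality of (13) gives $U_j\le\max(2s|\mathbf a_{j-1}|,\beta U_{j-1})$. For $j=1$, use $U_0\le|\mathbf a_0|$. For $j>1$, induction gives $\beta U_{j-1}\le2s\beta|\mathbf a_{j-2}|\le2s|\mathbf a_{j-1}|$. The second inequality of (13) then gives $|\mathbf a_j|\ge(2\beta-2sC\varepsilon)|\mathbf a_{j-1}|$, which proves (14).

Write $\mathbf a_j=M_jz$, so $M_0=I$. By (13) and (14), each $M_j$ is invertible and

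$$M_jM_{j-1}^{-1}=\mathbf J_j(I+E_j),\qquad\|E_j\|\le C\varepsilon .$$

Every eigenvalue of $I+E_j$ has modulus at least $1-C\varepsilon$. With (8),

$$|\det M_j|\ge[s_1(1-C\varepsilon)]^{qNj}=e^{h_1jNT},\qquad h_1=\frac qT\ln[s_1(1-C\varepsilon)].\tag{15}$$

By (7), $h_1>h_0$ for small $\varepsilon$.

The variational equation has bounded coefficients, so $\mathbf a_j$ is a linear function of $\delta\mathbf y(jNT)$ with norm bounded in $j$. Hence $|\det M_j|$ is at most a constant times the product of the $qN$ largest singular values of $\Psi(jNT)$. This proves $h\ge h_1$. It also shows that $n\ge qN$.

For topological entropy I use a volume argument of the kind in [20]. After the transient, the image of any open set of initial states contains a family $\mathbf y(0)+\mathcal Jz$, with $z$ in a small cube. Let $H_j(z)\in\mathbb R^{qN}$ collect the integrals of $v$ over the cells of block $j$. The range of $H_j$ is bounded uniformly in $j$, and $DH_j=M_j$ obeys (15) at every $z$.

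Suppose two members of the family stay within $2\rho$ of each other up to time $jNT$. Their difference satisfies a linear equation whose coefficients are Jacobians averaged over the segment joining them. For small $\rho$, independent of $j$, this equation has the form (12). By (14), their values of $H_j$ differ.

Thus $H_j$ is injective on the set of $z$ whose trajectories stay within $\rho$ of a given one. By (15), that set has volume at most $\text{const}\cdot e^{-h_1jNT}$. The sets belonging to a maximal $\rho$-separated family cover the cube, so the family has at least $\text{const}\cdot e^{h_1jNT}$ members. This completes (i).

### B. Synchronization and recovery

Let $\Delta$ denote decoder minus encoder, for any bounded $u_d$. Then

$$\Delta v=X(\zeta)[g(\xi_d)-g(\xi)]+[X(\zeta_d)-X(\zeta)]\,g(\xi_d),$$

so $|\Delta v|\le s(\chi+o(1))|\Delta\xi|+C'|\Delta\zeta|$. No smallness of the differences is needed.

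Set $\Delta v=0$ for $t<0$ and write $\Delta\xi=\alpha f\otimes k\otimes\Delta v+e$. Both $e$ and $\Delta\zeta$ consist of a filtered copy of $\Delta u$ and exponentially decaying free responses. Let $e_j$ be the supremum of $|e|+|\Delta\zeta|$ over block $j$.

Apply Lemma 3 to $y=\Delta v$. Using $|a_{l-N}|\le(1+T\varepsilon)Q_{j-1}$ and $Q_{j-1}\le U_j/\beta$,

$$Q_j\le\alpha s\,Q_{j-1}+C\varepsilon U_j+C'e_j .$$

Since $\alpha s<1$, for small $\varepsilon$ this gives

$$U_j\le\theta U_{j-1}+C'e_j,\qquad\theta=\max\Big(\beta,\frac{\alpha s}{1-C\varepsilon}\Big)<1 .\tag{16}$$

If $u_d=u$, then $e_j$ decays exponentially. So do $\Delta v$ and the differences of the filter states, which proves (ii). The same estimate applies to the linearized decoder started at any block boundary, so that decoder is uniformly exponentially stable. For general $u_d$, (16) gives

$$\limsup|x_d-x|\le C'\limsup|u_d-u| .\tag{17}$$

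To prove (iii), take $t_c=0$, as is allowed because the decoder is autonomous. Then $c_0$ passes $m$, $p$ and every integrable function with spectrum in $B$ unchanged. Up to a bounded term that vanishes as $t\to\infty$, $u=k\otimes v+m+p$. Lemma 2(b) and $\|c_0\|\ge1$ give

$$\limsup|u_d-u|\le C'\big(\|c_0\|e^{-\tau/C}+\|c_1\|\big)+\sup|\nu| .$$

Now $m_r-m-p=\Delta u-\Delta x$ and $n=O(\tau)$, so (17) yields (6).

### C. Noise gain

On $L^2(0,t)$ the linearized decoder is

$$\delta x=\mathcal A[(1-\alpha)\delta u+\alpha\,\delta x]+\mathcal B\,\delta u,$$

where

$$\mathcal Ay=k\otimes[X\,Dg\,(f\otimes y)],\qquad\mathcal By=k\otimes[g\,DX\,(b\otimes y)].$$

Therefore

$$I-V=(I-\alpha\mathcal A)^{-1}(I-\mathcal A)-(I-\alpha\mathcal A)^{-1}\mathcal B .\tag{18}$$

By Bessel's inequality,

$$\int\chi\,|f^0\otimes y|^2dt=\int_0^T\chi(t)\sum_l|(f^0\otimes y)(t+lT)|^2dt\le\|y\|_2^2 .$$

The same holds for the adjoint of $k^0$. Since $\|Dg\|\le s$, it follows that $\|\mathcal A\|\le s+o(1)\le S_1$. In particular, $\|(I-\alpha\mathcal A)^{-1}\|\le S_1/(S_1-1)$.

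The first term of (18) maps $y$ to $y-y'$, where $y'=\mathcal A[(1-\alpha)y+\alpha y']$. Since $\alpha\|\mathcal A\|^2\le1$,

$$\alpha\|y'\|^2\le\|(1-\alpha)y+\alpha y'\|^2=(1-\alpha)\|y\|^2+\alpha\|y'\|^2-\alpha(1-\alpha)\|y-y'\|^2 .$$

Hence $\|y-y'\|\le S_1\|y\|$.

The squared Hilbert–Schmidt norm of the second term of (18) is at most $C't\|b\|_2^2\le C't\,(w+o(1))$. Multiplying (18) by $\Pi_t^{1/2}$ and taking Hilbert–Schmidt norms gives

$$S\le S_1+C'\sqrt w+o(1).$$

This is less than $S_0$ for small $w$ and large $N$.

Finally, $\|\mathcal B\|\le C'$. So $\|V\|$ is bounded independently of $N$, and hence so are $L$ and $\Gamma$. Lemma 2(b) then bounds $\gamma$ and $\ell$. This proves (iv) and completes Theorem 2. ∎

Setting $\alpha=0$ gives a strictly open-loop decoder, as in the second design of [4]. The proofs of (i)–(iii) are unchanged. Now $V=\mathcal A+\mathcal B$, and (5) with $\operatorname{tr}V=0$ gives $|\operatorname{tr}\Pi_tV|\le\ell t+n\Gamma$. Thus $S^2\le1+(s+C'\sqrt w)^2+o(1)$. Theorem 2 therefore holds with an open-loop decoder whenever $0<h_0<W\ln(S_0^2-1)$.

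## VI. Conclusions

A narrow-band encoder can have both guaranteed chaos and guaranteed synchronization, on any passband, with a band-limiting error exponentially small in its dimension. The unavoidable cost is noise amplification, and its exact value is $S=e^{h/2W}$. Each bit of chaos per Nyquist sample costs about 6 dB.

The design uses a pilot and a vector nonlinearity, and it does not decide whether the particular scalar oscillator simulated in [4] is chaotic. The constants are not optimized, and systems close to the limit may be very large. In-band distortion enters (6) linearly and is not removed. No claim of cryptographic security is made.

## Appendix: Elements of the construction

**Nonlinear element (proof of Lemma 1).** Put $r_i=(\eta/2)^{d-i}$, so that $r_d=1$ and $r_0=q^{-\log_2(2/\eta)}$. First replace $\xi_1$ by $(r_0/2)\arctan\xi_1$.

Then perform stages $i=1,\dots,d$. Before stage $i$, the first $2^{i-1}$ coordinates have modulus at most $r_{i-1}$. Pair each of them, $y$, with its own partner $z$ among the next $2^{i-1}$ coordinates, and apply

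$$(y,z)\mapsto(r_i-r_{i-1}+y)\,\big(\cos(z/r_i),\ \sin(z/r_i)\big).$$

The radius lies in $[(1-\eta)r_i,r_i]$, so the first $2^i$ coordinates now have modulus at most $r_i$. The singular values of this planar map are $1$ and a number in $[1-\eta,1]$.

Let $\Phi$ be the composition. Every stage has derivative of norm at most 1 and bounded higher derivatives. There are $q-1$ planar maps in all, and the arctangent contributes the factor $r_0/(2(1+\xi_1^2))$ to the Jacobian. The last stage leaves $q/2$ pairs with radii in $[1-\eta,1]$. All claims follow. ∎

**Filters (proof of Lemma 2).** Call a quantity *small* if it is at most $Ce^{-\tau/C}$. Put

$$\phi_1=(1+d/dt)^2\phi,\qquad y(t)=\phi_1(t-\tau)\,e^{-(t-\tau)^2/\tau}.$$

By dominated convergence, $y-\phi_1(\cdot-\tau)\to0$ in $L^1$.

The Gaussian $e^{-t^2/\tau}$ is the characteristic function of a normal law of variance $2/\tau$. Removing its frequencies beyond $\pm\omega_*$ changes it uniformly by at most $2e^{-\tau\omega_*^2/4}$. Take $\omega_*$ less than the distance from the support of $\hat\phi$ to the complement of $B$. Then $y$ is at small $L^1$ distance from a function with spectrum in $B$.

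Let $z(t)=e^{t/4}y(t)$. Poisson summation with period $2\tau$ gives

$$\sum_je^{j\tau/2}y(t+2j\tau)=\frac1{2\tau}\sum_l\hat z(\pi l/\tau)\,e^{(i\pi l/\tau-1/4)t}.\tag{19}$$

On $t>0$, each term with $j\ne0$ on the left has $L^1$ norm at most $e^{-|j|\tau/2}\|\phi_1\|_1$. For $j<0$ this is immediate. For $j>0$ it holds because the Gaussian factor is at most $e^{-(2j-1)^2\tau}$. The $L^1$ norm of $y$ on $t<0$ is at most $e^{-\tau}\|\phi_1\|_1$.

The Fourier transform of $e^{t/4-t^2/\tau}$ has modulus $\sqrt{\pi\tau}\,e^{\tau/64-\tau\omega^2/4}$. Hence, for $|\omega|\ge\Omega+2$,

$$|\hat z(\omega)|\le C\sqrt\tau\,e^{17\tau/64-\tau(|\omega|-\Omega)^2/4}\le C\sqrt\tau\,e^{-\tau(|\omega|-\Omega)^2/8}.$$

The terms of (19) with $|\pi l/\tau|>\Omega+2$ therefore have small total $L^1$ norm on $t>0$.

The remaining $O(\tau)$ terms, restricted to $t>0$, form the impulse response $y_\tau$ of a real stable rational filter, and $\|y_\tau-y\|_1$ is small. Define

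$$\phi_\tau=y_\tau\otimes\big(te^{-t}\mathbf 1_{t>0}\big).$$

The added filter inverts $(1+d/dt)^2$, maps $L^1$ boundedly into $L^1\cap L^2$, and has gain $1/(1+\omega^2)$. This gives (a) and (b).

Finally, on $t>0$ the function $y_\tau$ is $e^{-t/4}$ times a $2\tau$-periodic function. Its $L^1$ norm over $(2j\tau,2(j+1)\tau)$ is therefore at most $Ce^{-j\tau/2}$, which gives (c). ∎
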